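\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Critical flux for the island shape transition in surfactant-mediated epitaxial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reaction-limited aggregation model of surfactant-mediated epitaxy is treated analytically in the limit of fast diffusion and rare seeding. We prove that the islands are compact above the critical flux $F_c=(\theta/x_c)(2AR_dR_{ad}^2)^{1/3}$. Here $\theta$ is the coverage, $R_d$ and $R_{ad}$ are the rates of unaided and aided exchange, $A$ is the area of the Eden limit shape, and $x_c\to3.0167$ at low coverage. Below $F_c$ the mobile adatoms run out during deposition. Well below $F_c$, almost every atom sticks at first contact and the island perimeter is proportional to the mass. The island density at low coverage is obtained in closed form, and is exactly linear in the flux below $F_c$.
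\end{abstract}

\maketitle

A monolayer of surfactant can suppress three-dimensional islanding in heteroepitaxy \cite{Copel}. It can also reverse the usual trends in the shapes of two-dimensional islands. On a clean surface, lowering the temperature $T$ or raising the flux $F$ drives the islands toward diffusion-limited aggregation (DLA) \cite{WS}. For Ge on Pb-covered Si(111), the same changes make them compact \cite{Hwang}.

Liu, Wu, Wang, and Zhang \cite{Liu} reproduced this reversal in kinetic Monte Carlo simulations of a three-rate model, now called reaction-limited aggregation. They traced it to shielding: an adatom waiting to exchange at an island edge keeps others from sticking there. They also found a minimum of the island density at the transition, and a flux exponent of $0.40$. Later simulations and rate equations added dimer exchange and anisotropic edges \cite{Wu,Wang}. To our knowledge, this work gives no formula for the transition and does not show that it survives for large islands. Attachment barriers \cite{Kandel} and small sticking probabilities \cite{JM} are better understood, but there the growth rate stays proportional to the adatom density. Shielding differs because it saturates.

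In this Letter, we analyze the model in the limit where its three rates are widely separated. We solve the shielded stage of growth exactly and obtain the flux at which it ceases to outlast the deposition. We prove that the islands are compact above this flux and ramified below a fixed fraction of it. We also obtain the island density on both sides. The derivations start from the stochastic lattice model and use no mean-field closure.

We start with a periodic $L\times L$ square lattice. A site is \emph{buried} if it holds an atom that has exchanged with the surfactant. An \emph{edge site} is an unburied site with $n_d\ge1$ buried neighbors. It is either vacant or holds one \emph{stuck} adatom. The other sites form the \emph{terrace} $\mathcal T$. Atoms land on uniformly chosen terrace sites, at Poisson rate $FL^2$, until $M=\lfloor\theta L^2\rfloor$ have arrived. We take $\theta\le1/6$, so that $|\mathcal T|\ge L^2/6$ at all times.

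Mobile adatoms perform independent simple random walks at rate $R_{dif}$. An adatom on the terrace is buried at rate $R_d$ and becomes a seed. One that reaches a vacant edge site sticks there, and is buried at rate $n_dR_{ad}$. The pattern is examined when all atoms are buried. Reference~\cite{Liu} does not spell out the rules for multiple occupancy. We let mobile adatoms pass over stuck adatoms and islands without being captured. Shielding then acts as in the rate equations of Ref.~\cite{Liu}, where only vacant edge sites capture.

We first let $R_{dif}\to\infty$ at fixed $L$. A new atom then walks instantly to a vacant edge site. If there is none, it joins a uniform gas of $n$ adatoms per site, which turns each terrace site into a seed at rate $R_dn$. While $n>0$ every edge site is occupied, and we call the edges \emph{saturated}.

A seed with saturated edges grows by Richardson's version of the Eden model, for which the shape theorem holds \cite{Richardson}. There is a compact convex set $K$, of area $A>0$, such that for every $\epsilon>0$ the cluster of age $t$ contains the sites of $(1-\epsilon)R_{ad}tK$ and lies in $(1+\epsilon)R_{ad}tK$, with probability tending to one as $R_{ad}t\to\infty$. By counting paths, the cluster reaches $m$ steps from its seed with probability at most $(4R_{ad}t)^m/m!$, so its mean size is $O((1+R_{ad}t)^2)$. Numerically $K$ is nearly a disk, with $A\approx19$ \cite{Alm}.

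The relevant time, length, and control parameter are
\begin{equation}
\tau=(2AR_dR_{ad}^2)^{-1/3},\qquad \ell=R_{ad}\tau=\Big(\frac{R_{ad}}{2AR_d}\Big)^{1/3},\qquad x=\frac{\theta}{F\tau}.
\end{equation}
We let $\ell\to\infty$ and $L/\ell\to\infty$ at fixed $\theta$ and $x$. Limits of random quantities are in probability, and $c,C,C'$ denote positive absolute constants.

The \emph{first contact} of an atom is the first nonterrace site that it visits after landing. We call the atom \emph{direct} if it is captured there, as in DLA. Let $\eta$ be the mean fraction of direct atoms, $\Pi$ the mean number of edge sites per atom in the final pattern, and $N_s$ the number of seeds per site. We call the pattern \emph{ramified} if $\Pi$ stays bounded away from zero. Finally, let
\begin{equation}
f(s)=\tfrac13\Big[2e^{s/2}\cos\Big(\tfrac{\sqrt3}{2}s-\tfrac{\pi}{3}\Big)-e^{-s}\Big]
\end{equation}
for $s\ge0$, and $f=0$ for $s<0$. This function solves $f'''=-f$ with $f(0)=f''(0)=0$ and $f'(0)=1$. Its first positive zero is $x_0=3.0167\ldots$.

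Our results are as follows.

(i) There is a number $x_c(\theta)$, with $x_0\le x_c\le31^{1/3}<3.142$ and $x_c\to x_0$ as $\theta\to0$, such that for $x<x_c$, that is, for
\begin{equation}
F>F_c=\frac{\theta}{x_c}\,(2AR_dR_{ad}^2)^{1/3},\label{Fc}
\end{equation}
we have $\eta\to0$ and $\Pi\to0$. Up to $o(L^2)$ sites, the pattern is a union of solid dilated copies of $K$, one for each seed.

(ii) For $F<F_c$, the gas is exhausted during deposition, at a time $s_*\tau$ with $x_0\le s_*\le31^{1/3}$. The compact cores formed by then hold a fraction $s_*/x$ of the atoms. Moreover,
\begin{equation}
1-\eta\le C\sqrt{\frac{\ln(x/\theta)}{x}}+o(1),\qquad \Pi\ge10^{-8}-9(1-\eta).\label{ram}
\end{equation}
Hence $\eta\to1$ as $F/F_c\to0$, and the pattern is ramified for $F<F_c/[C'\ln(1/\theta)]$.

(iii) If we then let $\theta\to0$ at fixed $x$,
\begin{equation}
\frac{N_s}{R_dF\tau^2}\to\Phi(x)=\int_0^{s_*}[f(s)-f(s-x)]\,ds,\label{Ns}
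\end{equation}
where $s_*$ is the first positive zero of the integrand. For all $x\ge x_0$, $\Phi=-f''(x_0)=2.634$. As $x\to0$, $\Phi\simeq1.377x$.

These results have a simple origin. A saturated edge advances at a speed independent of $n$, while new seeds keep adding perimeter. The demand for adatoms therefore outgrows the supply, and the gas runs out after a time of about $3\tau$, whatever the flux. The islands are compact if deposition is over by then. With Arrhenius rates and barriers $V_d$ and $V_{ad}$, $F_c$ has activation energy $(V_d+2V_{ad})/3$. Lowering $T$ thus acts like raising $F$, as observed.

We now derive the results, beginning with the saturated stage. Put $s=t/\tau$, $\phi=F\tau=\theta/x$, and
\[
(I\nu)(s)=\tfrac12\int_0^s(s-s')^2\nu(s')\,ds'.
\]
Let $\bar n$ solve
\begin{equation}
\bar n=\phi\min(s,x)-X,\qquad X=1-e^{-Y},\qquad Y=I\bar n,\label{ode}
\end{equation}
and let $s_*$ be its first positive zero. This is the Kolmogorov--Johnson--Mehl--Avrami law \cite{Avrami} coupled to mass conservation. Write $B$ for the set of buried sites and $S$ for the set of stuck sites. We claim that $n\to\bar n$, $|B|/L^2\to X$, and the density of edge sites tends to zero, uniformly on $[0,s_1]$ for every $s_1<s_*$.

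To show this, we use Harris's graphical construction \cite{Harris}. Each directed bond carries Poisson arrows of rate $R_{ad}$. A stuck adatom is buried when an arrow reaches it from a buried neighbor. Each site also carries Poisson \emph{trial points} $(t,w)$, $w>0$, of intensity $R_d\,dt\,dw$. A trial point produces a seed if $w\le n$ and its site is on the terrace. For a given continuous function $\nu(s)\ge0$, let $B^\nu$ be the set grown when every point with $w\le\nu$ is a seed and every arrow is effective.

A site is outside $B^\nu$ at time $s$ exactly when the cluster traced backward from it along the arrows meets no such point. This backward cluster is a Richardson cluster. At time $s'$ it has $[A(s-s')^2+o(1)]\ell^2$ sites. Since $R_d\tau A\ell^2=1/2$, the probability of being outside $B^\nu$ tends to $e^{-I\nu}$. The limit is the same if we trace back from a site together with its four neighbors. Sites much more than $\ell$ apart are asymptotically independent. Thus the densities of $B^\nu$, and of $B^\nu$ together with its edge sites, both tend to $1-e^{-I\nu}$. By monotonicity in $s$, the convergence is uniform on bounded intervals.

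Now take $\nu_\pm=\max(\bar n\pm\epsilon e^{2s},0)$, and follow the process until $s_1$ or until $|n-\bar n|$ first exceeds $\epsilon e^{2s}$. Up to then, $B\subset B^{\nu_+}$. For small $\epsilon$, the function $\nu_-$ is positive on a single interval $(\delta,s_1]$, with $\delta\to0$ as $\epsilon\to0$. There the edges are saturated and every arrow is effective. So $B$ contains $B^{\nu_-}$, except for the descendants of trial points that fell on stuck sites. Stuck atoms are buried at rate at least $R_{ad}$, whence
\begin{equation}
R_{ad}\Big\langle\int|S|\,dt\Big\rangle\le M.\label{S}
\end{equation}
The mean number of those trial points is therefore at most $MR_d/R_{ad}=O(L^2/\ell^3)$. Each has $O(\ell^2)$ descendants on average, so they account for $O(L^2/\ell)$ sites.

We have $|I\nu_\pm-I\bar n|\le\epsilon e^{2s}/8$. Hence $|B|/L^2$ lies within $\epsilon e^{2s}/8+o(1)$ of $X$, and so does the density of $B$ together with its edge sites. The number of deposited atoms is $nL^2+|B|+|S|$, which gives $|n-\bar n|\le\epsilon e^{2s}/8+o(1)$. With probability tending to one, the threshold $\epsilon e^{2s}$ is therefore never crossed. Since $\epsilon$ is arbitrary, the claim follows.

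The gas does run out at $s_*+o(1)$. Up to $s_*$, $Y''$ is nondecreasing, so $Y'\ge2Y/s$. If $s_*\le x$, then $X(s_*)=\phi s_*$ and
\[
X'(s_*)=(1-X)Y'\ge2(1-X)\phi\ge5\phi/3 .
\]
If $s_*>x$, the supply has stopped while $X'>0$. In both cases the demand at $s_*$ strictly exceeds the supply. Had the edges stayed saturated for a further fixed time, the lower comparison with $s_1$ close to $s_*$ would bury more atoms than were deposited.

Suppose that $s_*\ge x$, so that $X(s_*)=\theta$. At time $s_1$ there are $o(L^2)$ edge sites, and $[\theta-X(s_1)+o(1)]L^2$ atoms remain to be buried. Each of them creates at most four edge sites. Letting $s_1\to s_*$ gives $\Pi\to0$. No atom is direct while the edges are saturated, so $\eta\to0$. There are $O(L^2/\ell^2)$ seeds, and by the shape theorem the cluster of a seed born at $s_i$ differs from $\ell(s_*-s_i)K$ by $o(\ell^2)$ sites on average. This gives the pattern described in (i). If $s_*<x$, the same argument describes the cores in (ii), whose coverage is $\phi s_*$.

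It remains to show that the condition $s_*\ge x$ defines a single threshold. During deposition, $g=\bar n/\phi$ and $y=Ig$ obey
\begin{equation}
g=s-\psi_\phi(y),\qquad \psi_\phi(y)=(1-e^{-\phi y})/\phi .\label{g}
\end{equation}
For $\phi=0$ we have $\psi_0(y)=y$ and $g=f$. As long as $g\ge0$ we have $X\le1/6$, so $0.914y\le\psi_\phi(y)\le y$. Starting from $g\le s$, we find in turn $y\le s^4/24$, $g\ge s-s^4/24$, $y\ge s^4/24-s^7/5040$, and
\[
g\le s\Big[1-0.914\,\frac{s^3}{24}\Big(1-\frac{s^3}{210}\Big)\Big].
\]
The bracket is negative at $s^3=31$. Thus $\min(s_*,x)\le31^{1/3}$.

Next compare the solutions $g$ and $\tilde g$ for $0\le\phi<\tilde\phi$, on an interval where $g>0$, $s^3\le31$, and $\tilde\phi s\le\theta$. Their difference $d=\tilde g-g$ satisfies
\[
d=h-b\,Id,\qquad h=\psi_\phi(y)-\psi_{\tilde\phi}(y),
\]
where $b\in[0,1]$ is a mean slope of $\psi_{\tilde\phi}$. Because $\tilde\phi y\le31\theta/24<1$, $h$ is an increasing convex function of $y$ that vanishes at $y=0$. Since $y/s^2$ is nondecreasing, so is $h/s^2$. Therefore $Ih\le hs^3/60<h$. For small $s$, $d\simeq h>0$. As long as $d\ge0$, we have $d\le h$ and hence $d\ge h-Ih>0$. So $\tilde g>g$ throughout the interval.

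Consequently, if $s_*\ge x$ holds for one value of $x$, it holds for all smaller values. We define $x_c$ as the supremum of these values. Comparison with $\phi=0$ gives $x_c\ge x_0$, and $s_*\ge x_0$ when $x>x_c$. Since $f$ changes sign at $x_0$, continuity in $\phi$ gives $x_c\to x_0$ as $\theta\to0$. This proves (i) and the first part of (ii).

We turn to the low-flux side. The idea is that a stuck atom which is often hit must be exposed, and burying an exposed atom uses up a finite electrostatic energy. A relation of this kind was introduced for DLA by Halsey \cite{Halsey}.

Let $G$ be the Green function of the walk stopped on leaving $\mathcal T$. Let $u(v)=\sum_{v'}G(v,v')$ be the mean number of hops needed to leave $\mathcal T$ from the site $v$, with $u=0$ off $\mathcal T$. Put $W=\sum_vu(v)$. By the symmetry of $G$, the next atom makes its first contact at $z$ with probability
\begin{equation}
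H(z)=\frac1{4|\mathcal T|}\sum_{v\sim z}u(v),\label{H}
\end{equation}
where the sum is over neighbors of $z$. Removing $v$ from $\mathcal T$ subtracts $G(\cdot,v)G(v,\cdot)/G(v,v)$ from $G$, and so lowers $W$ by $u(v)^2/G(v,v)$. In particular, $W$ never increases.

When a stuck site $z$ is buried, its terrace neighbors leave $\mathcal T$. If $H(z)>0$, one of them has $u(v)\ge|\mathcal T|H(z)\ge L^2H(z)/6$. It also has $G(v,v)\le4$, since it borders $z$. Hence $W$ drops by at least $L^4H(z)^2/144$. Conditionally on the state at time $2\tau$,
\begin{equation}
R_{ad}\Big\langle\int_{2\tau}^\infty\sum_{z\in S}H(z)^2\,dt\Big\rangle\le\frac{144\,W(2\tau)}{L^4}.\label{H2}
\end{equation}
An atom arriving after $2\tau$ fails to be direct only if its first contact is in $S$. By the Cauchy--Schwarz inequality and Eqs.~(\ref{S}) and (\ref{H2}), the mean number of such atoms is at most
\begin{equation}
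FL^2\Big\langle\int_{2\tau}^\infty\sum_{z\in S}H(z)\,dt\Big\rangle\le\frac{12F}{R_{ad}}\sqrt{M\,W(2\tau)}.\label{leak}
\end{equation}
No assumption on the island shapes has been made, and the gas is allowed to reappear.

The cores bound $W(2\tau)$. Since $g\ge s-s^4/24$, we have $n\ge\phi/2$ throughout $1\le s\le2$ with probability tending to one. Divide the lattice into blocks with sides between $\ell$ and $2\ell$, and put $r=c\ell$ with $c$ small. Call a block \emph{good} if two conditions hold. First, its central quarter contains a trial point with $w\le\phi/2$ and $1<s<3/2$. Second, growth along the arrows inside the block, started at the first such point or at any one of its neighbors, covers the disk of radius $2r$ around that point by $s=2$. Blocks are good independently, with probability of order $\phi$ by the shape theorem. One of the five starting sites is buried in the true process, so all the good disks are buried at $s=2$. With probability tending to one, there is at least one.

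We use the variational formula
\[
W=\max_\chi\Big[2\sum_v\chi(v)-\tfrac14\sum_{\rm bonds}(\nabla\chi)^2\Big],
\]
where $\chi$ vanishes off $\mathcal T$. Linear interpolation on the two triangles of each plaquette turns both sums exactly into integrals. Take the Voronoi cell of a disk center, and let $\rho$ be the largest distance from the center to a point of the cell. Since $\chi=0$ within distance $r$ of the center, the Cauchy--Schwarz inequality along rays gives
\[
\int_{\rm cell}\chi^2\le\tfrac12\rho^2\ln(\rho/r)\int_{\rm cell}|\nabla\chi|^2 .
\]
The cell has area at most $\pi\rho^2$, so it contributes at most $2\pi\rho^4\ln(\rho/r)$ to $W$.

If $\rho>\rho_0$, some disk of radius $\rho_0$ touching the center contains no other center. It contains one of a bounded number of fixed disks of radius $\rho_0/2$. This has probability at most $C\exp(-c\phi\rho_0^2/\ell^2)$. There are $O(\phi L^2/\ell^2)$ cells on average, so outside an event of vanishing probability
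\begin{equation}
\langle W(2\tau)\rangle\le CL^2\ell^2\phi^{-1}\ln(1/\phi).
\end{equation}
We insert this in Eq.~(\ref{leak}), use $F/R_{ad}=\phi/\ell$, and divide by $M$. Adding the fraction $2/x$ deposited before $2\tau$ gives the first inequality in Eq.~(\ref{ram}).

For pure DLA, Eberz-Wagner proved that infinitely many holes form \cite{EW}, and Dembo and Junge proved that the perimeter grows linearly with the mass \cite{DJ}. We need a version that tolerates indirect atoms, which a local argument supplies.

Let $z$ be an edge site, and label the eight surrounding sites by compass directions so that its southern neighbor is buried. Then SE is not on the terrace. Let $J_E$ be the sum of $4|\mathcal T|H$ over NE, E, and SE, and define $J_W$ likewise. Equation~(\ref{H}) gives $J_E\ge u({\rm E})$. Adjacent terrace sites satisfy $u(v')\ge u(v)/4$. Following the path N, NE, E, SE until it leaves the terrace, we therefore get $J_E\ge u({\rm N})/16$. The same bounds hold on the western side, so
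\[
4|\mathcal T|H(z)=u({\rm N})+u({\rm E})+u({\rm W})\le9(J_E+J_W).
\]
Whatever the history, a first contact in the $3\times3$ block thus misses $z$ with conditional probability at least $1/10$. The same is trivially true once $z$ is buried.

Starting when $z$ leaves the terrace, consider the next eight first contacts in its block, or as many as occur. With probability at least $10^{-8}$, none is at $z$. In that case there are three possibilities:
\begin{itemize}
\item[(a)] $z$ is a vacant edge site in the final pattern;
\item[(b)] $z$ is filled by an indirect atom;
\item[(c)] $z$ is filled by a direct atom, after eight first contacts on the surrounding sites.
\end{itemize}
In case (c), at most seven surrounding sites were available, so one of the eight atoms was indirect. An indirect atom accounts for at most one site of type (b) and eight of type (c). At least $M$ sites leave the terrace. Therefore $10^{-8}M\le\Pi M+9(1-\eta)M$, which completes the proof of (ii).

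We now compute the island density. Up to the exhaustion of the gas, the number of seeds per site is asymptotically $R_d\tau\int_0^{s_*}\bar n(1-X)\,ds$. As $\theta\to0$, Eq.~(\ref{ode}) becomes linear, and $\bar n/\phi\to f(s)-f(s-x)$. This gives Eq.~(\ref{Ns}), provided that the gas does not return when $x>x_c$.

To exclude its return, divide the times from $s_*$ to $x+1$ into intervals of small fixed length $\Delta$. Since $n\le\theta$, every island lies within the Richardson growth from trial points with $w\le\theta$. At fixed $x$, all but a fraction $O(\theta)$ of the cores therefore stay out of reach of other islands. Suppose that the edges are saturated throughout an interval. By the shape theorem, an isolated island then covers its Minkowski sum with $\ell\Delta K$, apart from $o(\ell^2)$ sites on average. Its area is at least that of its core, $A\ell^2(s_*-s_i)^2$. By the Brunn--Minkowski inequality, it gains at least $2A\ell^2(s_*-s_i)\Delta$ sites. Summing over cores, the buried fraction rises by at least $[1-O(\theta)]Y'(s_*)\Delta$. Now
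\[
Y'(s_*)/\phi\to1-f'(x_0)=3.585 ,
\]
while the supply is only $\phi\Delta$. For small $\theta$, the density of unburied atoms thus falls by at least $\phi\Delta$ in such an interval.

Suppose instead that the gas is empty at some moment of an interval. All atoms then present are stuck or buried, and all but $o(L^2)$ of them are buried by the end of the next interval. At that time the density of unburied atoms is at most $2\phi\Delta+o(1)$. Together, the two cases give $n\le3\phi\Delta+o(1)$ at all later times, and show that the gas is gone within $O(\Delta)$ of the end of deposition. Since $\Delta$ is arbitrary, later nucleation is negligible. This proves (iii).

The two limits of Eq.~(\ref{Ns}) are
\begin{equation}
N_s=\begin{cases}
2.634\,(2A)^{-2/3}\,F\,R_d^{1/3}R_{ad}^{-4/3}, & F\le F_c,\\[2pt]
1.377\,(2A)^{-1/3}\,\theta\,(R_d/R_{ad})^{2/3}, & F\gg F_c .
\end{cases}\label{lim}
\end{equation}
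The flux exponent is exactly $1$ below $F_c$ and tends to $0$ at high flux. A density proportional to the supply rate is also familiar from burst nucleation in solution \cite{burst}. Below $F_c$, $N_s\propto\exp[(4V_{ad}-V_d)/3k_BT]$. Arrhenius plots of $F_c$ and $N_s$ would therefore determine both exchange barriers. Since $\Phi'(x)=f(s_*)$ vanishes at $x_0$, the slope of $N_s(T)$ is continuous at the transition. It is negative there whenever $V_d<4V_{ad}$. The density minimum of Ref.~\cite{Liu} is thus not a general signature of the transition.

A rate-equation estimate, which is not part of the results proved above, suggests that the minimum comes from finite diffusion. After exhaustion, a residual density $n\approx F/(\sigma R_{dif}N_s)$ remains, with $\sigma$ a capture number. Integrating $dN_s/dt=R_dn$, as in the usual theory of exchange nucleation \cite{ZK}, gives
\begin{equation}
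N_s^2\approx N_0^2+\frac{2R_d(\theta-\phi s_*)}{\sigma R_{dif}},\label{approx}
\end{equation}
where $N_0$ is the first line of Eq.~(\ref{lim}). The first term falls with $T$ and the second rises. The minimum depends on $R_{dif}$, whereas $F_c$ does not. For the parameters of Ref.~\cite{Liu} and $1\le\sigma\le5$, it lies between 310 and 320~K, where the simulations placed it. Equation~(\ref{approx}) also has a low-flux plateau, and suggests that the exponent $0.40$ is a crossover slope.

For the same parameters, $\tau\approx4$~s at 300~K, so $F_c\approx0.008$~ML/s at $\theta=0.1$. The simulated islands were fully compact at $0.028$~ML/s. The transition was placed by eye at $0.001$--$0.0025$~ML/s, where (ii) assigns 12--30\% of the mass to the cores. In the temperature series it was placed at 310--320~K, where the corresponding range is 7--20\%. The two series thus changed appearance at similar values of $x$. Since $\ell\approx1$ in those simulations, only rough agreement can be expected.

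Some questions remain open. The constants in Eq.~(\ref{ram}) are crude, and they fix only the scaling of the flux at which ramification is certain. Between that flux and $F_c$, we have shown that saturation ends but have not determined the shape. The Mullins--Sekerka instability \cite{MS} suggests that the outline starts to deform at $F_c$. We have not proved that the ramified islands have a dimension below two, which is open even for DLA \cite{DJ}. The proofs take $R_{dif}\to\infty$ first and give no explicit bound on how fast diffusion must be. They also do not cover impenetrable stuck adatoms, which would seal small vacancies even into compact islands.

In summary, we have located the shielding transition of reaction-limited aggregation for fast diffusion and rare seeding. It is controlled by the ratio of the deposition time to $(R_dR_{ad}^2)^{-1/3}$. Above the flux in Eq.~(\ref{Fc}), the islands are solid copies of the Eden shape. Well below it, they grow by sticking at first contact around compact cores, and their perimeter is proportional to their mass. The linear dependence of $F_c$ on coverage, and of the island density on flux, can be tested directly in experiments.

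\end{document}
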